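\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\def \R{\mathbb{R}}
\def \Om{\Omega}
\def \ph{\varphi}
\def \e{\varepsilon}
\def \grad{\nabla}
\def \L{\mathcal{L}}
\def \Ct{\mathcal{C}}
\def \half{\frac{1}{2}}
\def \re{\operatorname{Re}}

\numberwithin{equation}{section}

\begin{document}

\title[A Short Proof for the Magnetic Neumann-to-Dirichlet Map]{A Short Proof of Partial Data Uniqueness for the Magnetic Neumann-to-Dirichlet Map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Chung's theorem that partial knowledge of the Neumann-to-Dirichlet map of a magnetic Schr\"odinger operator determines the magnetic field and the electric potential. The necessary Carleman estimate is deduced from the one for Dirichlet conditions, by smoothing with the resolvent of the Neumann Laplacian and then differentiating along a vector field normal to the boundary. No pseudodifferential operators or frequency decompositions are needed. The proof also covers bounded magnetic potentials and domains of any topology.
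\end{abstract}

\maketitle

\section{Introduction}

Let $\Om \subset \R^{n+1}$, $n \geq 2$, be a bounded domain with smooth boundary and outer unit normal $\nu$. Take a vector field $A$ and a function $q$ on $\Om$, both bounded and possibly complex valued. The magnetic Schr\"odinger operator $\L_{A,q} = (D+A)^2 + q$, where $D = -i\grad$, has the bilinear form
\[
B_{A,q}(u,v) = \int_\Om \big( (\grad + iA)u \cdot (\grad - iA)v + quv \big)\, dx .
\]
Dot products are always bilinear, so $B_{A,q}(u,v) = B_{-A,q}(v,u)$. If $u \in H^1(\Om)$ solves $\L_{A,q}u = 0$, its \emph{Neumann data} $g \in H^{-\half}(\partial\Om)$ is defined by
\[
\langle g, v|_{\partial\Om} \rangle = B_{A,q}(u,v), \qquad v \in H^1(\Om).
\]
For $A \in C^1(\overline\Om)$, Green's formula gives $g = \nu\cdot(\grad + iA)u|_{\partial \Om}$. When each $g$ is the Neumann data of exactly one solution, the Neumann-to-Dirichlet map is defined by $N_{A,q}g = u|_{\partial\Om}$. The inverse problem is to recover $q$ and the magnetic field $dA$ from this map.

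With data on the whole boundary, the problem is equivalent to the one for the Dirichlet-to-Neumann map. Uniqueness was proved by Sylvester and Uhlmann \cite{SU} for $A=0$, by Nakamura, Sun and Uhlmann \cite{NSU} for smooth $A$, and by Krupchyk and Uhlmann \cite{KrUh} for bounded $A$. Partial data for the Dirichlet-to-Neumann map were treated in \cite{BU, KSU} when $A = 0$, and in \cite{DKSjU, KnSa, Ch1, Se} in the magnetic case. The recent preprints \cite{UW, O} announce results for Dirichlet-to-Neumann measurements on a single boundary patch.

Partial data for the Neumann-to-Dirichlet map form a different problem. Chung proved the analogue of \cite{KSU} for $A=0$ in \cite{Ch2}, and added the magnetic field in \cite{Ch3}. The method was extended to the Hodge Laplacian in \cite{CST}. Busch and Tzou \cite{BT} treated unbounded $q$, with $A=0$ and a linear weight, by constructing a Green's function. These arguments flatten the boundary, separate small and large frequencies, and factor the conjugated Laplacian into pseudodifferential operators.

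Our purpose is to prove the main theorem of \cite{Ch3} without this machinery. For a real function $\ph$ which is smooth near $\overline\Om$, write
\[
\partial\Om_{\pm} = \{ x \in \partial\Om : \pm\partial_\nu \ph(x) \geq 0 \}.
\]

\begin{theorem}\label{MainThm}
Let $\ph(x) = \pm\log|x-p|$, where $p$ lies outside the convex hull of $\overline\Om$, and let $\Gamma_+$ and $\Gamma_-$ be neighbourhoods of $\partial\Om_+$ and $\partial\Om_-$ in $\partial\Om$. Let $A_j, q_j \in L^\infty(\Om)$, $j=1,2$, be such that $N_{A_j,q_j}$ is defined. If
\[
N_{A_1,q_1}g|_{\Gamma_+} = N_{A_2,q_2}g|_{\Gamma_+}
\]
for every $g \in H^{-\half}(\partial\Om)$ supported in $\Gamma_-$, then $dA_1 = dA_2$ and $q_1 = q_2$ in $\Om$.
\end{theorem}

Theorem 1.1 of \cite{Ch3} is the case where $\Om$ is simply connected, the $A_j$ are $C^2$, and $\nu\cdot A_1 = \nu\cdot A_2$ on $\partial\Om$. Our proof has no use for these assumptions.

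The main step is a Carleman estimate. From now on, $H^k$ norms on domains are semiclassical, so $\|w\|_{H^k}^2 = \sum_{|\beta|\leq k}\|(h\partial)^\beta w\|_{L^2}^2$, and ordinary Sobolev norms are written $W^{k,2}$. Let $H^{1*}$ be the dual of $H^1$, and define the conjugated operator $\L_{A,q,\ph}: H^1(\Om) \to H^{1*}(\Om)$ by
\[
\langle \L_{A,q,\ph}w, f\rangle = h^2 B_{A,q}(e^{-\ph/h}w, e^{\ph/h}f).
\]
The test function $f$ need not vanish on the boundary, so the Neumann condition is built into this definition.

\begin{theorem}\label{MainCarl}
Let $\ph$ and $\Gamma_+$ be as in Theorem \ref{MainThm}, and let $A, q \in L^\infty(\Om)$. There are $C, h_0>0$ such that
\[
h\|w\|_{H^1(\Om)} \leq C\|\L_{A,q,\ph}w\|_{H^{1*}(\Om)}
\]
for all $0<h<h_0$ and all $w \in H^1(\Om)$ with $w|_{\Gamma_+} = 0$.
\end{theorem}

It yields the following complex geometrical optics solutions.

\begin{prop}\label{CGOs}
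In the setting of Theorem \ref{MainCarl}, let $\rho \in C^\infty(\overline\Om)$ satisfy $\re\rho = \ph$ and $\grad\rho\cdot\grad\rho = 0$. Suppose that $A^\sharp$ and $a$ are smooth on $\overline\Om$ and
\begin{equation}\label{transport}
2\grad\rho\cdot(\grad + iA^\sharp)a + (\Delta\rho)a = 0 .
\end{equation}
Then for $0<h<h_0$ there is a solution $u = e^{\rho/h}(a+r) \in H^1(\Om)$ of $\L_{A,q}u=0$, with Neumann data supported in $\Gamma_+$, such that
\[
\|r\|_{H^1(\Om)} \leq C\|(A-A^\sharp)a\|_{L^2(\Om)} + C'h^{\half}.
\]
The constants are independent of $h$, and only $C'$ depends on $A^\sharp$ and $a$.
\end{prop}

The idea behind Theorem \ref{MainCarl} is to turn the Neumann condition into a Dirichlet condition. If $\partial_\nu u = 0$ and $X$ is a vector field which is normal at the boundary, then $Xu$ vanishes there, and the Dirichlet Carleman estimate applies to it. Where $\partial_\nu\ph<0$, the field $X$ can both point inward and increase $\ph$, and then the weighted norm of $Xu$ controls that of $u$. This argument uses three derivatives of $u$, while we have only one. The other two are supplied by the resolvent of the Neumann Laplacian, which commutes with the Laplacian and produces the boundary condition exactly. This replaces both the Carleman estimate of \cite{Ch2} and the shift of Sobolev index in \cite{Ch3}. The estimate in \cite{Ch3} also controls a boundary norm of $w$. We neither prove nor need that bound, because we use a reflected wave in Proposition \ref{CGOs} and prescribe the boundary behaviour of both solutions in the integral identity.

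Several ingredients are borrowed, although we prove everything beyond textbook analysis and regularity for the Neumann problem. The Dirichlet estimate with a convexified weight is from \cite{KSU, DKSjU}, and its form on a cylinder is from \cite{DKSaU, KeSa}. Differentiating to obtain a Dirichlet problem is an old device for oblique derivative problems \cite{EK}, and the weighted energy identity is Agmon's \cite{Ag}. The domain is also enlarged in \cite{Ch3}. The reflected wave and the use of two solutions with prescribed boundary behaviour are adapted from \cite{KSU}. The phases and amplitudes come from \cite{DKSjU}, the smoothing of $A$ is as in \cite{KnSa, KrUh}, and the removal of the exponential factor from the amplitudes is a variant of arguments in \cite{ER, DKSjU}. Lemma \ref{HalfPlanes} amounts to a case of the uniqueness theorem for the divergent beam transform \cite{HSSW}. To our knowledge, the proof of Theorem \ref{MainCarl} is new.

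Section 2 deduces Theorem \ref{MainThm} from Proposition \ref{CGOs}. Section 3 introduces the resolvent and the vector field, and Section 4 uses them to prove Theorem \ref{MainCarl}. Section 5 contains the proof of Proposition \ref{CGOs}.

\section{Proof of Theorem \ref{MainThm}}

We may replace $\Gamma_\pm$ by their interiors. The hypotheses then survive a small change of $p$, since $\partial_\nu\ph$ has a strict sign on each of the compact sets $\partial\Om\setminus\Gamma_\pm$. Let $K$ be the convex hull of $\overline\Om$. Extend all potentials by zero outside $\Om$, and put $W = A_1-A_2$.

\subsection{The Integral Identity}

Let $u_1, u_2 \in H^1(\Om)$ solve $\L_{A_1,q_1}u_1 = 0$ and $\L_{-A_2,q_2}u_2=0$, with Neumann data $g_1$ supported in $\Gamma_-$ and $g_2$ supported in $\Gamma_+$. Let $w$ solve $\L_{A_2,q_2}w = 0$ with Neumann data $g_1$. By hypothesis $w = u_1$ on $\Gamma_+$, so
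\[
B_{A_1,q_1}(u_1,u_2) - B_{A_2,q_2}(u_1,u_2) = B_{A_2,q_2}(w-u_1,u_2) = \langle g_2, w-u_1\rangle = 0 .
\]
Written out, this says that
\begin{equation}\label{Identity}
\int_\Om \big( iW\cdot(u_1\grad u_2 - u_2\grad u_1) + (A_1^2 - A_2^2 + q_1-q_2)u_1u_2 \big)\, dx = 0 .
\end{equation}

\subsection{The Choice of Solutions}

Call a unit vector $\omega$ \emph{admissible} if the line $p+\R\omega$ misses $K$. The admissible vectors form an open subset of the sphere. Choose $e$ with $e\cdot(x-p)>0$ on $K$. Then every unit vector perpendicular to $e$ is admissible. Since $n+1\geq 3$, each hyperplane $\xi^\perp$ contains admissible vectors, and by openness it is spanned by them.

Fix an admissible $\omega$. Off the line $p + \R\omega$ we use the coordinates
\[
x = p + t\omega + s\theta, \qquad t\in\R, \quad s>0, \quad \theta\in S^{n-1}\subset\omega^\perp .
\]
Put $z = t+is$, $\zeta = \grad z = \omega+i\theta$, and $dm = dt\,ds\,d\theta = s^{1-n}dx$. Then
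\[
\zeta\cdot\zeta = 0, \qquad \zeta\cdot\grad = 2\partial_{\bar z}, \qquad \Delta z = i(n-1)/s .
\]
Let $\rho = \pm\log z$, with the same sign as in $\ph$. Then $\re\rho=\ph$ and $\grad\rho\cdot\grad\rho=0$. For both $\rho$ and $-\rho$, equation \eqref{transport} becomes
\begin{equation}\label{transport2}
2\zeta\cdot(\grad+iA^\sharp)a + i(n-1)s^{-1}a = 0 .
\end{equation}

For a bounded function $f$ with compact support off the line, define the Cauchy transform
\[
\Ct f(z,\theta) = \frac{1}{2\pi}\int_{s'>0}\frac{f(z',\theta)}{z-z'}\,dt'\,ds' .
\]
On functions supported in a fixed compact set, $\Ct$ is bounded on $L^\infty$ and from $L^2$ to $L^2_{\mathrm{loc}}$. It preserves smoothness and satisfies $\zeta\cdot\grad\Ct f = f$. Also $\Ct(\zeta\cdot\grad f) = f$ if $f$ is Lipschitz. We will need the identity
\begin{equation}\label{Exp}
\Ct(fe^{-i\Ct f}) = i(e^{-i\Ct f}-1).
\end{equation}
For smooth $f$ and fixed $\theta$, the two sides have the same $\bar z$ derivative on $\mathbb{C}$ and tend to zero at infinity, so they agree by Liouville's theorem. The general case follows by approximating $f$ in $L^2$ with uniformly bounded smooth functions.

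\begin{lemma}\label{Limits}
Let $A,q\in L^\infty(\Om)$, let $b\in C^\infty(\overline\Om)$ satisfy $\zeta\cdot\grad b=0$, and put
\[
a = s^{\frac{1-n}{2}}e^{-i\Ct(\zeta\cdot A)}b .
\]
For small $h$ there are solutions $u$ of $\L_{A,q}u=0$, with Neumann data supported in $\Gamma_+$, such that
\[
e^{-\rho/h}u\to a \quad\text{and}\quad e^{-\rho/h}h\grad u\to a\grad\rho \quad\text{in } L^2(\Om) \text{ as } h\to 0 .
\]
The same holds with $-\rho$ and $\Gamma_-$ in place of $\rho$ and $\Gamma_+$.
\end{lemma}

\begin{proof}
Choose uniformly bounded $A^k\in C_0^\infty(\Om)$ with $A^k\to A$ in $L^2$, and define $a^k$ like $a$, using $A^k$. These functions are smooth and uniformly bounded on $\overline\Om$, solve \eqref{transport2} with $A^\sharp = A^k$, and converge to $a$ in $L^2$. Apply Proposition \ref{CGOs} to $a^k$, and let $k = k(h)$ tend to infinity so slowly that $C'_kh^{\half} + h\|\grad a^k\|_{L^2}\to 0$. For the last assertion, replace $\ph$ by $-\ph$.
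\end{proof}

Use the lemma to choose $u_1$ with potentials $(A_1,q_1)$, phase $-\rho$ and $b=1$. Choose $u_2$ with potentials $(-A_2,q_2)$, phase $\rho$ and arbitrary $b$. Their limiting amplitudes satisfy
\[
a_1a_2\,dx = e^{-i\Phi}b\,dm, \qquad \Phi = \Ct(\zeta\cdot W).
\]
As $h \to 0$, we have $u_1u_2\to a_1a_2$ and $h(u_1\grad u_2-u_2\grad u_1)\to 2a_1a_2\grad\rho$ in $L^1(\Om)$. Multiplying \eqref{Identity} by $h$ and taking the limit, we get
\begin{equation}\label{LimitId}
\int_\Om (\zeta\cdot W)e^{-i\Phi}z^{-1}b\,dm = 0 .
\end{equation}

\subsection{Recovering the Potentials}

Both potentials will be recovered from their integrals over half planes.

\begin{lemma}\label{HalfPlanes}
Let $f$ be bounded and supported in $K$, and let $\omega$ be admissible. Suppose that for each $p'$ near $p$,
\[
\int_0^\infty\!\!\int_\R f(p'+t\omega+s\theta)\,dt\,ds = 0 \quad\text{for almost every } \theta .
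\]
Then the Fourier transform $\hat f$ vanishes on $\omega^\perp$.
\end{lemma}

\begin{proof}
It suffices to show that $f_\omega(y) = \int f(p+y+t\omega)\,dt$ vanishes for almost every $y\in\omega^\perp$. The projection of $K-p$ to $\omega^\perp$ is compact, convex, and misses the origin. So we can choose orthonormal coordinates $y = (y',y_n)$ on $\omega^\perp$ with $y_n>0$ on this projection.

Take $p' = p+(\eta,0)$ with $\eta\in\R^{n-1}$ small, and let $\xi\in\R^{n-1}$. Multiply the hypothesis by $\theta_n^{1-n}e^{i\xi\cdot\theta'/\theta_n}$ and integrate over $\theta_n>0$. In the variable $y = (\eta,0)+s\theta$, the result is
\[
\int f_\omega(y)\,y_n^{1-n}\,e^{i(\xi\cdot y'-\xi\cdot\eta)/y_n}\,dy = 0 .
\]
Push the measure $f_\omega(y)y_n^{1-n}dy$ forward by the injective map $y\mapsto(y',1)/y_n$. We obtain a compactly supported measure whose Fourier transform vanishes at all the points $(\xi,-\xi\cdot\eta)$. These points cover a nonempty open set, so by analyticity the measure is zero. Hence $f_\omega=0$.
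\end{proof}

Let $\beta$ be a test function supported away from $\overline\Om$ and from the line $p+\R\omega$. Then we may take $b = z\,\Ct\beta$ in \eqref{LimitId}. By Fubini's theorem and \eqref{Exp},
\[
0 = \int(\zeta\cdot W)e^{-i\Phi}\,\Ct\beta\,dm = -i\int\beta\,(e^{-i\Phi}-1)\,dm .
\]
Therefore
\begin{equation}\label{Outside}
e^{i\Phi} = 1 \quad\text{almost everywhere outside } \overline\Om .
\end{equation}
For large $|z|$, the function $\Phi(\cdot,\theta)$ is continuous and tends to zero. By \eqref{Outside} it therefore vanishes for large $|z|$, for almost every $\theta$. Hence
\[
\iint(\omega+i\theta)\cdot W\,dt\,ds = 2\pi\lim_{z\to\infty}z\Phi(z,\theta) = 0 .
\]
The vector $-\omega$ is also admissible and gives the same half planes. Subtracting the two identities, we find that $\iint\omega\cdot W\,dt\,ds=0$ for almost every $\theta$.

The same argument applies at every $p'$ near $p$. By Lemma \ref{HalfPlanes}, $\omega\cdot\hat W(\xi)=0$ whenever $\omega$ is admissible and $\omega\perp\xi$. For $\xi\neq0$ these $\omega$ span $\xi^\perp$, so $\hat W(\xi)$ is a multiple of $\xi$. Thus $dW=0$ on all of $\R^{n+1}$, and in particular $dA_1=dA_2$ in $\Om$.

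It follows that $W=\grad\Psi$ for a Lipschitz function $\Psi$ on $\R^{n+1}$, which we can take to be zero on the connected set $\R^{n+1}\setminus K$. Then $\Phi = \Ct(\zeta\cdot\grad\Psi) = \Psi$. By \eqref{Outside} and continuity, $e^{i\Psi}=1$ on every component of $\partial\Om$. Since
\[
B_{A_2,q_2}(e^{i\Psi}u,e^{-i\Psi}v) = B_{A_1,q_2}(u,v),
\]
multiplication by $e^{i\Psi}$ is a bijection from the solutions for $(A_1,q_2)$ to those for $(A_2,q_2)$, and it preserves Dirichlet and Neumann data. So $N_{A_1,q_2}$ is defined and equals $N_{A_2,q_2}$, and we may assume that $A_1=A_2$.

Now $W=0$ and $\Phi=0$, so letting $h\to0$ in \eqref{Identity} gives
\[
\int_\Om(q_1-q_2)\,b\,dm=0 .
\]
Here $b$ can be any smooth function of $\theta$, and $p$ can again be moved. By Lemma \ref{HalfPlanes}, the Fourier transform of $q_1-q_2$ vanishes on $\omega^\perp$ for every admissible $\omega$. These hyperplanes cover $\R^{n+1}$, so $q_1=q_2$. \qed

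\section{Operators}

The operators will act on a slightly larger domain $\Om_2$, obtained by pushing the boundary outward near $\partial\Om_+$. Write $\Om=\{\gamma_0<0\}$, where $\gamma_0$ is smooth, positive outside $\overline\Om$, and has nonzero gradient on $\partial\Om$. Choose $\eta \in C_0^\infty(\R^{n+1})$ with $\eta\geq0$, such that $\eta>0$ on $\partial\Om_+$ and $\eta=0$ on $\partial\Om\setminus\Gamma_+$. Put
\[
\gamma=\gamma_0-\delta\eta, \qquad \Om_2=\{\gamma<0\}.
\]
We fix $\delta>0$ so small that $\Om_2$ is smooth and $p \notin \overline{\Om}_2$. Its outer normal is also denoted by $\nu$.

Since $\partial\Om\cap\Om_2\subset\Gamma_+$, a function in $H^1(\Om)$ which vanishes on $\Gamma_+$ extends by zero to a function in $H^1(\Om_2)$. At a point of $\overline\Om\cap\partial\Om_2$ we have $\gamma_0=\eta=0$, and hence $\grad\eta=0$. Such a point lies in $\partial\Om\setminus\partial\Om_+$, and the two domains have the same normal there. Thus
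\begin{equation}\label{GoodBoundary}
\partial_\nu\ph<0 \quad\text{on } \overline\Om\cap\partial\Om_2 .
\end{equation}

We use the convexified weight
\[
\ph_c=\ph+\frac{h}{2\e}\ph^2, \qquad \grad\ph_c=\alpha\grad\ph, \qquad \alpha=1+\frac{h}{\e}\ph .
\]
Here $0<\e\leq1$ and $0<h\leq c_0\e$, where $c_0 \leq 1$ is a small fixed constant. Then $\half\leq\alpha\leq\frac32$ on $\Om_2$, and the derivatives of $\ph_c$ are uniformly bounded. In this section and the next, the constants implied by $\lesssim$ are independent of both $h$ and $\e$.

For a function $u$ on $\Om_2$ and a functional $F\in H^{1*}(\Om_2)$, put
\[
\|u\|_k=\|e^{\ph_c/h}u\|_{H^k(\Om_2)}, \qquad
\|F\|_*=\sup\{|\langle F,f\rangle| : \|e^{-\ph_c/h}f\|_{H^1(\Om_2)}\leq1\}.
\]
Note that $\|u\|_k$ is comparable to $\sum_{|\beta|\leq k}\|(h\partial)^\beta u\|_0$, and that $\|u\|_*\leq\|u\|_0$. Let $P:H^1(\Om_2)\to H^{1*}(\Om_2)$ be the Neumann Laplacian,
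\[
\langle Pu,f\rangle=\int_{\Om_2}h\grad u\cdot h\grad f\,dx .
\]
Fix a constant $M$ such that $|\grad\ph_c|^2\leq M-1$ for all allowed $h$ and $\e$. Our first operator is
\[
Q=M(P+M)^{-1}.
\]
In other words, $Qu$ is the solution of
\begin{equation}\label{Qeqn}
h^2\Delta Qu=M(Qu-u) \text{ in } \Om_2, \qquad \partial_\nu Qu=0 \text{ on } \partial\Om_2 .
\end{equation}

We use two standard facts about the Neumann problem on a smooth bounded domain \cite[Chapter 5, Section 7]{T}. First, if $u\in H^1(\Om_2)$, then the solution of \eqref{Qeqn} lies in $H^3(\Om_2)$. Second, every $w \in H^2(\Om_2)$ satisfies
\begin{equation}\label{Elliptic}
\|w\|_{W^{2,2}(\Om_2)}\lesssim\|\Delta w\|_{L^2(\Om_2)}+\|w\|_{W^{1,2}(\Om_2)}+\|\partial_\nu w\|_{W^{1/2,2}(\partial\Om_2)} .
\end{equation}

\begin{lemma}\label{Qlemma}
For $u\in H^1(\Om_2)$,
\[
\|u-Qu\|_1\leq\|Pu\|_* \qquad\text{and}\qquad \|Qu\|_2\lesssim\|u\|_0 .
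\]
\end{lemma}

\begin{proof}
Let $v\in H^1(\Om_2)$ and $w=e^{\ph_c/h}v$. Then
\begin{align*}
\re\langle(P+M)v,e^{2\ph_c/h}\bar v\rangle
&=\re\int(h\grad w-w\grad\ph_c)\cdot(h\grad\bar w+\bar w\grad\ph_c)+M|w|^2\\
&=\int|h\grad w|^2+(M-|\grad\ph_c|^2)|w|^2\ \geq\ \|v\|_1^2 .
\end{align*}
Hence $\|v\|_1\leq\|(P+M)v\|_*$. Since $(P+M)(u-Qu)=Pu$, this gives the first inequality. Since $(P+M)Qu=Mu$, it also gives $\|Qu\|_1\lesssim\|u\|_0$.

Now take $w=e^{\ph_c/h}Qu$. By \eqref{Qeqn},
\[
\|h^2\Delta w\|_{L^2}\lesssim\|h^2\Delta Qu\|_0+\|Qu\|_1\lesssim\|u\|_0 .
\]
On the boundary $\partial_\nu w=h^{-1}(\partial_\nu\ph_c)w$, so by the trace theorem the last term in \eqref{Elliptic} is $\lesssim h^{-1}\|w\|_{W^{1,2}}$. Multiplying \eqref{Elliptic} by $h^2$, we get
\[
h^2\|w\|_{W^{2,2}}\lesssim\|h^2\Delta w\|_{L^2}+\|w\|_{H^1}\lesssim\|u\|_0 ,
\]
and the second inequality follows.
\end{proof}

Our second operator is a vector field. Let $\kappa$ be a smooth function on $\R$ which is zero on $(-\infty,0]$ and positive on $(0,\infty)$. Define
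\[
X=\gamma^2\grad\ph-\kappa(\lambda)\grad\gamma, \qquad\text{where } \lambda=-\grad\gamma\cdot\grad\ph ,
\]
and write $Xu=X\cdot\grad u$.

\begin{lemma}\label{Xlemma}
\textup{(a)} If $f\in H^3(\Om_2)$ and $\partial_\nu f=0$ on $\partial\Om_2$, then $Xf=0$ on $\partial\Om_2$, and $\grad (Xf)=0$ on the part of $\partial\Om_2$ where $\partial_\nu\ph\geq0$.

\textup{(b)} If $u\in H^1(\Om_2)$ is supported in $\overline\Om$, then $\|u\|_0\lesssim\|hXu\|_0$.
\end{lemma}

\begin{proof}
On $\partial\Om_2$ we have $X=-\kappa(\lambda)|\grad\gamma|\nu$ and $\lambda=-|\grad\gamma|\partial_\nu\ph$. So $X$ is normal, with $X\cdot\nu\leq0$. At boundary points where $\partial_\nu\ph\geq0$, the coefficients of $X$ vanish together with their first derivatives. This proves (a).

By \eqref{GoodBoundary}, the function $X\ph=\gamma^2|\grad\ph|^2+\lambda\kappa(\lambda)$ is strictly positive on $\overline\Om$. With $w=e^{\ph_c/h}u$, we have $e^{\ph_c/h}hXu=hXw-\alpha(X\ph)w$. The divergence theorem gives
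\[
-\re\int_{\Om_2}(e^{\ph_c/h}hXu)\,\bar w
=\int_{\Om_2}\Big(\alpha X\ph+\frac h2\operatorname{div}X\Big)|w|^2-\frac h2\int_{\partial\Om_2}(X\cdot\nu)|w|^2 .
\]
If $c_0$ is small enough, the right side is $\gtrsim\|u\|_0^2$. Now (b) follows from the Cauchy--Schwarz inequality.
\end{proof}

\section{Proof of Theorem \ref{MainCarl}}

\subsection{The Dirichlet Case}

We need the following form of the estimate in \cite{KSU, DKSjU}.

\begin{lemma}\label{Dirichlet}
Suppose $v\in H^2(\Om_2)$ vanishes on $\partial\Om_2$, and $\partial_\nu v=0$ on the part of $\partial\Om_2$ where $\partial_\nu\ph\geq0$. Then
\[
\frac{h}{\sqrt\e}\|v\|_0\lesssim\|h^2\Delta v\|_0 .
\]
\end{lemma}

\begin{proof}
We may assume that $p=0$ and $v$ is real. Use $y=\ph(x)$ and $x/|x|$ as coordinates, so that $\Om_2$ lies in the cylinder $\R\times S^n$ with product metric $g=|x|^{-2}dx^2$. With $k=\frac{n-1}{2}$, the polar form of the Laplacian is
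\[
|x|^{k+2}\Delta v=(\Delta_g-k^2)(|x|^kv).
\]
Put $w=e^{\ph_c/h}|x|^kv$ and $\alpha'=\partial_y\alpha=h/\e$. Then $e^{\ph_c/h}|x|^{k+2}h^2\Delta v=Sw+Tw$, where
\[
S=h^2\Delta_g+\alpha^2-h^2k^2, \qquad T=-2\alpha h\partial_y-h\alpha' .
\]

For the rest of the proof, gradients, integrals, $L^2$ norms and the outer normal $N$ refer to $g$. On the boundary $w=0$, so $\grad w=(\partial_Nw)N$ there. Integration by parts gives
\begin{align*}
2(h^2\Delta_gw,Tw)&=4h^3\alpha'\|\partial_yw\|^2+2h^3\int_{\Om_2}\partial_y(\alpha|\grad w|^2)-4h^3\int_{\partial\Om_2}\alpha\,\partial_yw\,\partial_Nw\\
&=4h^3\alpha'\|\partial_yw\|^2-2h^3\int_{\partial\Om_2}\alpha\,(\partial_Ny)(\partial_Nw)^2 .
\end{align*}
This is nonnegative, because $\partial_Ny$ has the sign of $\partial_\nu\ph$, and $\partial_Nw=0$ where that sign is positive. Also
\[
2((\alpha^2-h^2k^2)w,Tw)=-2h\int_{\Om_2}(\alpha^2-h^2k^2)\,\partial_y(\alpha w^2)=4h\alpha'\|\alpha w\|^2 .
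\]
Therefore $\|Sw+Tw\|^2\geq2(Sw,Tw)\geq h^2\e^{-1}\|w\|^2$. Since $|x|$ is bounded above and below on $\Om_2$, the lemma follows.
\end{proof}

\subsection{Finishing the Proof}

Let $w$ be as in Theorem \ref{MainCarl}, and extend $u=e^{-\ph/h}w$ by zero to $\Om_2$. Put
\[
v=hXQu .
\]
By Lemma \ref{Xlemma}(a), $v$ satisfies the hypotheses of Lemma \ref{Dirichlet}. By \eqref{Qeqn},
\[
h^2\Delta v=MhX(Qu-u)+h^3[\Delta,X]Qu .
\]
The commutator $[\Delta,X]$ is a fixed differential operator of order two. So Lemmas \ref{Dirichlet} and \ref{Qlemma} give
\[
\frac{h}{\sqrt\e}\|v\|_0\lesssim\|u-Qu\|_1+h\|Qu\|_2\lesssim\|Pu\|_*+h\|u\|_0 .
\]
On the other hand, Lemmas \ref{Xlemma}(b) and \ref{Qlemma} give
\[
\|u\|_0\lesssim\|hXu\|_0\lesssim\|v\|_0+\|Pu\|_*
\]
and
\[
\|u\|_1\leq\|Qu\|_1+\|u-Qu\|_1\lesssim\|u\|_0+\|Pu\|_* .
\]
Combining these three inequalities and using $h\leq\sqrt\e$, we obtain
\begin{equation}\label{FreeCarl}
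\frac{h}{\sqrt\e}\|u\|_1\lesssim\|Pu\|_*+h\|u\|_0 .
\end{equation}

It remains to put in the potentials. Let
\[
G=\sup\{h^2|B_{A,q}(u,f)| : \|e^{-\ph_c/h}f\|_{H^1(\Om)}\leq1\}.
\]
Since $u$ vanishes outside $\Om$, for $f \in H^1(\Om_2)$ we have
\[
\langle Pu,f\rangle=h^2B_{A,q}(u,f)-\int_\Om\big(ihA\cdot(u\,h\grad f-f\,h\grad u)+h^2(A^2+q)uf\big)\,dx .
\]
Hence $\|Pu\|_*\lesssim G+h\|u\|_1$, and \eqref{FreeCarl} becomes
\[
\frac{h}{\sqrt\e}\|u\|_1\lesssim G+h\|u\|_1 .
\]
Fix $\e$ so small that the last term can be absorbed, and set $h_0 = c_0\e$. The weights $e^{\ph_c/h}$ and $e^{\ph/h}$ now differ by the smooth positive factor $e^{\ph^2/(2\e)}$, which does not depend on $h$. So $\|u\|_1$ is comparable to $\|w\|_{H^1(\Om)}$, and $G$ is comparable to $\|\L_{A,q,\ph}w\|_{H^{1*}(\Om)}$. This proves Theorem \ref{MainCarl}. \qed

\section{Complex Geometrical Optics Solutions}

Choose an open neighbourhood $\Gamma$ of $\partial\Om_+$ in $\partial\Om$ with $\overline\Gamma\subset\Gamma_+$. Let $V$ be the subspace of $H^1(\Om)$ consisting of the functions which vanish on $\Gamma$.

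\begin{lemma}\label{Solve}
There are $C, h_0>0$ with the following property. If $0<h<h_0$ and $F$ is a bounded linear functional on $V$, then there is $r_0\in H^1(\Om)$ such that $\|r_0\|_{H^1(\Om)}\leq Ch^{-1}\|F\|$ and
\[
h^2B_{A,q}(e^{\ph/h}r_0,e^{-\ph/h}w)=F(w) \quad\text{for all } w\in V .
\]
\end{lemma}

\begin{proof}
Apply Theorem \ref{MainCarl} with $-A$ and $\Gamma$. It shows that $\L_{-A,q,\ph}w\mapsto F(w)$ is a well defined functional on the subspace $\L_{-A,q,\ph}V$ of $H^{1*}(\Om)$, with norm at most $Ch^{-1}\|F\|$. By the Hahn--Banach theorem and reflexivity, there is $r_0\in H^1(\Om)$ with this bound such that $\langle\L_{-A,q,\ph}w,r_0\rangle=F(w)$ for $w\in V$. This is the required equation.
\end{proof}

\begin{proof}[Proof of Proposition \ref{CGOs}]
We first add to $e^{\rho/h}a$ a reflected wave, which cancels its Neumann data on $\partial\Om\setminus\Gamma$ to leading order. Let $d$ be smooth on $\overline\Om$, positive in $\Om$, and equal near $\partial\Om$ to the distance to the boundary. Define the reflected phase
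\[
\ell=\rho-2d\,(\grad d\cdot\grad\rho).
\]
On $\partial\Om$ we have $\grad d=-\nu$, and so $\grad\ell=\grad\rho-2(\partial_\nu\rho)\nu$. Thus
\[
\ell=\rho, \qquad \partial_\nu\ell=-\partial_\nu\rho, \qquad \grad\ell\cdot\grad\ell=0 \qquad\text{on } \partial\Om .
\]
In particular, $|\grad\ell\cdot\grad\ell|\leq Cd$ in $\Om$.

On the compact set $\partial\Om\setminus\Gamma$ we have $\grad d\cdot\grad\ph>0$. Choose $\chi\in C^\infty(\overline\Om)$ equal to $1$ on this set, such that $2\grad d\cdot\grad\ph\geq c>0$ on the support of $\chi$. On that support $|e^{(\ell-\ph)/h}|\leq E$, where $E=e^{-cd/h}$. Integrating in the normal direction shows that
\[
\|E\|_{L^2(\Om)}\leq Ch^{\half}, \qquad \|Ed\|_{L^2(\Om)}\leq Ch^{\frac32}.
\]
Our approximate solution is
\[
u_0=e^{\rho/h}a+e^{\ell/h}\chi a .
\]
By \eqref{transport} and the properties of $\rho$ and $\ell$, it satisfies the pointwise bounds
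\begin{align}
e^{-\ph/h}|h^2\L_{A^\sharp,0}u_0|&\leq C'\big(h^2+(d+h)E\big) &&\text{in } \Om, \label{Err1}\\
e^{-\ph/h}|\nu\cdot(\grad+iA^\sharp)u_0|&\leq C' &&\text{on } \partial\Om\setminus\Gamma, \label{Err2}\\
e^{-\ph/h}(|u_0|+|h\grad u_0|)&\leq C|a|+C'(h+E) &&\text{in } \Om . \label{Err3}
\end{align}

Let $w\in V$ and $v=e^{-\ph/h}w$. Green's formula gives
\[
h^2B_{A^\sharp,0}(u_0,v)=\int_\Om(h^2\L_{A^\sharp,0}u_0)\,v+h^2\int_{\partial\Om\setminus\Gamma}\big(\nu\cdot(\grad+iA^\sharp)u_0\big)\,v .
\]
By \eqref{Err1}, \eqref{Err2} and the trace inequality $\|w\|_{L^2(\partial\Om)}\leq Ch^{-\half}\|w\|_{H^1(\Om)}$, this is at most $C'h^{\frac32}\|w\|_{H^1(\Om)}$ in absolute value. The difference $h^2(B_{A,q}-B_{A^\sharp,0})(u_0,v)$ equals
\[
ih\int_\Om(A-A^\sharp)\cdot(u_0\,h\grad v-v\,h\grad u_0)+h^2\int_\Om(A^2-(A^\sharp)^2+q)\,u_0v ,
\]
which we estimate using \eqref{Err3}. Altogether, the functional $F(w)=h^2B_{A,q}(u_0,e^{-\ph/h}w)$ on $V$ satisfies
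\[
\|F\|\leq Ch\|(A-A^\sharp)a\|_{L^2(\Om)}+C'h^{\frac32}.
\]

Take $r_0$ from Lemma \ref{Solve}, and put $u=u_0-e^{\ph/h}r_0$. Then $B_{A,q}(u,v)=0$ for all $v\in V$. So $\L_{A,q}u=0$, and the Neumann data of $u$ is supported in $\overline\Gamma\subset\Gamma_+$. Finally, $u=e^{\rho/h}(a+r)$ with
\[
r=e^{(\ell-\rho)/h}\chi a-e^{(\ph-\rho)/h}r_0 .
\]
The first term has $H^1$ norm at most $C'\|E\|_{L^2}\leq C'h^{\half}$. Since $\ph-\rho$ is imaginary, the second has $H^1$ norm at most $C\|r_0\|_{H^1}\leq Ch^{-1}\|F\|$. This is the required bound on $r$.
\end{proof}

\begin{thebibliography}{DKSaU}

\bibitem[Ag]{Ag} S. Agmon, \emph{Lectures on exponential decay of solutions of second-order elliptic equations}, Princeton University Press, 1982.

\bibitem[BU]{BU} A. Bukhgeim and G. Uhlmann, Recovering a potential from partial Cauchy data, \emph{Comm. Partial Differential Equations} 27 (2002), 653--668.

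\bibitem[BT]{BT} L. Busch and L. Tzou, An inverse problem with partial Neumann data and $L^{n/2}$ potentials, \emph{Inverse Probl. Imaging} 19 (2025), 174--218.

\bibitem[Ch1]{Ch1} F. J. Chung, A partial data result for the magnetic Schr\"odinger inverse problem, \emph{Anal. PDE} 7 (2014), 117--157.

\bibitem[Ch2]{Ch2} F. J. Chung, Partial data for the Neumann-to-Dirichlet map, arXiv:1211.0211.

\bibitem[Ch3]{Ch3} F. J. Chung, Partial data for the Neumann-Dirichlet magnetic Schr\"odinger inverse problem, arXiv:1402.4445.

\bibitem[CST]{CST} F. J. Chung, M. Salo and L. Tzou, Partial data inverse problems for the Hodge Laplacian, arXiv:1310.4616.

\bibitem[DKSaU]{DKSaU} D. Dos Santos Ferreira, C. E. Kenig, M. Salo and G. Uhlmann, Limiting Carleman weights and anisotropic inverse problems, \emph{Invent. Math.} 178 (2009), 119--171.

\bibitem[DKSjU]{DKSjU} D. Dos Santos Ferreira, C. E. Kenig, J. Sj\"ostrand and G. Uhlmann, Determining a magnetic Schr\"odinger operator from partial Cauchy data, \emph{Comm. Math. Phys.} 271 (2007), 467--488.

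\bibitem[EK]{EK} Yu. V. Egorov and V. A. Kondrat'ev, The oblique derivative problem, \emph{Mat. Sb.} 78 (1969), 148--176.

\bibitem[ER]{ER} G. Eskin and J. Ralston, Inverse scattering problem for the Schr\"odinger equation with magnetic potential at a fixed energy, \emph{Comm. Math. Phys.} 173 (1995), 199--224.

\bibitem[HSSW]{HSSW} C. Hamaker, K. T. Smith, D. C. Solmon and S. L. Wagner, The divergent beam X-ray transform, \emph{Rocky Mountain J. Math.} 10 (1980), 253--283.

\bibitem[KeSa]{KeSa} C. E. Kenig and M. Salo, The Calder\'on problem with partial data on manifolds and applications, \emph{Anal. PDE} 6 (2013), 2003--2048.

\bibitem[KSU]{KSU} C. E. Kenig, J. Sj\"ostrand and G. Uhlmann, The Calder\'on problem with partial data, \emph{Ann. of Math.} 165 (2007), 567--591.

\bibitem[KnSa]{KnSa} K. Knudsen and M. Salo, Determining nonsmooth first order terms from partial boundary measurements, \emph{Inverse Probl. Imaging} 1 (2007), 349--369.

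\bibitem[KrUh]{KrUh} K. Krupchyk and G. Uhlmann, Uniqueness in an inverse boundary problem for a magnetic Schr\"odinger operator with a bounded magnetic potential, \emph{Comm. Math. Phys.} 327 (2014), 993--1009.

\bibitem[NSU]{NSU} G. Nakamura, Z. Sun and G. Uhlmann, Global identifiability for an inverse problem for the Schr\"odinger equation in a magnetic field, \emph{Math. Ann.} 303 (1995), 377--388.

\bibitem[O]{O} OpenAI, Smooth anisotropic uniqueness in the Calder\'on problem from one boundary patch, and Determination of a metric and a unitary connection from one boundary patch, preprints, github.com/openai/math, 2026.

\bibitem[Se]{Se} S. Selim, Partial data inverse problems for magnetic Schr\"odinger operators with potentials of low regularity, arXiv:2210.06595.

\bibitem[SU]{SU} J. Sylvester and G. Uhlmann, A global uniqueness theorem for an inverse boundary value problem, \emph{Ann. of Math.} 125 (1987), 153--169.

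\bibitem[T]{T} M. E. Taylor, \emph{Partial differential equations I: Basic theory}, second edition, Springer, 2011.

\bibitem[UW]{UW} G. Uhlmann and Y. Wang, The partial data Calder\'on problem in dimension three, arXiv:2606.10247.

\end{thebibliography}

\end{document}
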